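\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Tm}{T_{\rm max}}

\begin{document}

\title[Boundedness in Keller--Segel--Navier--Stokes systems]{A short proof of boundedness in planar Keller--Segel--Navier--Stokes systems with decaying tensor-valued sensitivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 35K57, 35Q35, 35Q92}
\keywords{Keller--Segel--Navier--Stokes system, boundedness, Ladyzhenskaya inequality}

\begin{abstract}
Ahn and Hwang showed that solutions of a two-dimensional parabolic--elliptic Keller--Segel--Navier--Stokes system stay bounded if the tensor-valued sensitivity decays at large signal concentrations. We give a short proof which covers the fluid-coupled and fluid-free systems together and needs no rate of decay. Two applications of a localized Ladyzhenskaya inequality, at a fixed time, control the chemotactic velocity in $L^4$. A single Lyapunov-type functional then bounds the cell density in $L^2$ and the fluid velocity in $H^1$. We also shorten the proof of exponential stabilization for the fluid-free system.
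\end{abstract}
\maketitle

\section{Introduction}

In two dimensions, the Keller--Segel model \cite{KS} with constant sensitivity has solutions that blow up in finite time \cite{JL}. This can be prevented if the response of the cells weakens as the signal concentration $c$ grows. For the parabolic--elliptic system with a scalar sensitivity $\chi(c)$, Fujie, Winkler and Yokota \cite{FWY} proved boundedness under power-type bounds with a small coefficient. Fujie and Senba \cite{FS} then showed that in planar domains it suffices that $\chi(c)\to0$ as $c\to\infty$. In the presence of a fluid, Winkler \cite{W20} obtained bounded solutions of small mass, and Black, Lankeit and Mizukami \cite{BLM} obtained global solutions for $\chi(c)=\chi_0/c$ with small $\chi_0$.

Tensor-valued sensitivities allow rotational fluxes and destroy the usual energy structure. Large data can still be handled if the tensor decays with the cell density; see, for example, \cite{WWX}. Ahn, Kang and Lee \cite{AKL} treated a fluid-free consumption model by showing that $\nabla c$ has small $L^2$ norm on small balls. Building on this idea, Ahn and Hwang \cite{AH1,AH2} proved boundedness for tensors that decay with the signal only. The purpose of this note is to give a simpler proof of their theorem.

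Let $\Omega\subset\R^2$ be a bounded smooth domain with outward unit normal $\nu$. The cell density $n$, the signal $c$, the fluid velocity $u$ and the pressure $P$ satisfy
\begin{equation}\label{sys}
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c) &\text{in }\Omega\times(0,\infty),\\
-\Delta c+u\cdot\nabla c+c=n &\text{in }\Omega\times(0,\infty),\\
u_t+(u\cdot\nabla)u=\Delta u-\nabla P+n\nabla\Phi,\quad \nabla\cdot u=0 &\text{in }\Omega\times(0,\infty),\\
(\nabla n-nS(x,n,c)\nabla c)\cdot\nu=0,\quad \partial_\nu c=0,\quad u=0 &\text{on }\partial\Omega\times(0,\infty),\\
n(\cdot,0)=n_0,\quad u(\cdot,0)=u_0 &\text{in }\Omega.
\end{cases}
\end{equation}
We normalize the pressure by $\int_\Omega P=0$. With $A$ the Dirichlet Stokes operator in $L^2_\sigma(\Omega)$ and $\alpha\in(\frac12,1)$, we assume
\begin{equation}\label{data}
\Phi\in C^2(\Ob),\qquad 0\le n_0\in W^{1,\infty}(\Omega),\qquad m:=\int_\Omega n_0>0,\qquad u_0\in D(A^\alpha).
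\end{equation}
The tensor $S\in C^2(\Ob\times[0,\infty)\times(0,\infty);\R^{2\times2})$ is required to satisfy
\begin{equation}\label{decay}
|S(x,r,s)|\le\chi(s)\quad\text{for some }\chi\in C((0,\infty))\text{ with }\lim_{s\to\infty}\chi(s)=0.
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

\begin{theorem}\label{main}
Assume \eqref{data} and \eqref{decay}.

\smallskip\noindent\textbf{(i) Fluid-coupled case.} Problem \eqref{sys} has a unique global classical solution with $n\ge0$, $c>0$ and
\[
\begin{aligned}
&n\in C([0,\infty);C(\Ob))\cap C^{2,1}(\Ob\times(0,\infty)), && c\in C^{2,0}(\Ob\times(0,\infty)),\\
&u\in C([0,\infty);D(A^\alpha))\cap C^{2,1}(\Ob\times(0,\infty)), && P\in C^{1,0}(\Ob\times(0,\infty)).
\end{aligned}
\]
There is a constant $C$, depending only on $\Omega$, $\alpha$, $\chi$, $m$, $\|n_0\|_\infty$, $\|A^\alpha u_0\|_2$ and $\|\nabla\Phi\|_\infty$, such that
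\[
\|n(t)\|_\infty+\|c(t)\|_{W^{1,\infty}}+\|u(t)\|_\infty\le C\qquad\text{for all }t>0.
\]

\noindent\textbf{(ii) Fluid-free case.} The same holds for the system with $u\equiv0\equiv\nabla\Phi$, and then $C$ depends only on $\Omega$, $\chi$, $m$ and $\|n_0\|_\infty$.
\end{theorem}

For $\chi(s)=s_0(s_1+s)^{-\gamma}$ this contains \cite[Theorem 1.1]{AH1}, where $\gamma>\frac12$ and $s_1>0$ are assumed in (i), and $\gamma>0$ and $s_1\ge0$ in (ii). The extension to \eqref{decay} is \cite[Theorem 1.1]{AH2}. Both earlier proofs first use a Trudinger--Moser inequality to obtain space-time bounds for $n\ln(1+n)$ and $u$. They then derive entropy estimates on small balls, patch these together, and bootstrap up to a Moser iteration.

We use no entropy, and we never localize an evolution equation. Instead we show that the signal equation alone implies, at each time and for every $\varepsilon>0$,
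\begin{equation}\label{key}
\|\chi(c)\nabla c\|_4^4\le\varepsilon\|n\|_2^2+C_\varepsilon\bigl(1+\|u\|_4^4\bigr).
\end{equation}
To prove this we localize Ladyzhenskaya's inequality twice, first on level strips of $c$ and then on small balls. No prior bound on $u$ is needed, and the power of $u$ in \eqref{key} is exactly the one dissipated by the square of the kinetic energy. As a result, for suitable $\eta,K>0$ the functional
\[
\mathcal F=\ln\|n\|_2^2+\eta\ln\bigl(1+\|\nabla u\|_2^2\bigr)+K\bigl(1+\|u\|_2^2\bigr)^2
\]
satisfies $\mathcal F'+\mathcal F/C\le C$. The $L^\infty$ bounds then follow from Duhamel's formula.

Several ingredients are borrowed. The smallness of a weighted gradient on small balls, obtained from a test function of small Dirichlet energy, comes from \cite{AKL,AH1}. Splitting $\chi$ into a small part and a faster decaying part comes from \cite{AH1,AH2}. Ladyzhenskaya's inequality was localized on balls by Struwe \cite{St}. Energy bounds on level strips are a basic tool for equations with $L^1$ data \cite{BG}, and our inequality \eqref{GN} is a relative of the Gagliardo--Nirenberg inequalities with a BMO term \cite{Sz}. What we add is the fixed-time estimate \eqref{key} and its combination with $\mathcal F$.

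The stabilization result of \cite{AH1} also has a short proof. Let $\mu_1$ be the first positive Neumann eigenvalue of $-\Delta$, and let $\bar n=m/|\Omega|$.

\begin{theorem}\label{stab}
In the fluid-free case, let $\underline c>0$ be any lower bound for $c$ on $\Omega\times(0,\infty)$, such as the one in Lemma \ref{lower}. Suppose that either
\begin{enumerate}
\item[(i)] $S+S^{\intercal}$ is negative semi-definite, or
\item[(ii)] $\Omega$ is convex and $S=s_0c^{-\gamma}\mathbb I$, where $\gamma\ge1$ and $\displaystyle 0<s_0<s_\star:=\frac{1+\mu_1}{1+\frac{\mu_1}{4\gamma}}\,\underline c^{\,\gamma-1}$.
\end{enumerate}
Then $\|n(t)-\bar n\|_\infty+\|c(t)-\bar n\|_{W^{1,\infty}}$ decays exponentially as $t\to\infty$.
\end{theorem}

This contains \cite[Theorem 1.2]{AH1}, whose threshold has the larger number $\frac{7+4\sqrt2}{9+4\sqrt2}$ in place of $\frac14$.

Section \ref{S2} collects standard tools and the local theory. Theorem \ref{main} is proved in Section \ref{S3} and Theorem \ref{stab} in Section \ref{S4}.

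\section{Preliminary}\label{S2}

Integrals without a domain are over $\Omega$. Constants $C$ depend only on the quantities listed in Theorem \ref{main}. We use Ladyzhenskaya's inequality and the elliptic estimate for the Neumann problem \cite{Gr}:
\begin{align}
\|f\|_4^4&\le C\|f\|_2^2\|f\|_{H^1}^2,\label{lady}\\
\|v\|_{W^{2,p}}&\le C\|v-\Delta v\|_p\qquad\text{if }\partial_\nu v=0\text{ on }\partial\Omega,\quad p\in\{2,3\}.\label{ell}
\end{align}
The Neumann heat semigroup is a contraction in $L^\infty$. By \cite[Lemma 1.3(i),(ii)]{W10} and duality,
\begin{equation}\label{heat}
\|e^{t\Delta}(n_0-\bar n)\|_\infty\le Ce^{-\mu_1t},\qquad
\|e^{t\Delta}\nabla\cdot F\|_\infty\le C(1+t^{-5/6})e^{-\mu_1t}\|F\|_3 .
\end{equation}
Here $e^{t\Delta}\nabla\cdot$ means the adjoint of $-\nabla e^{t\Delta}$, so $F$ need not satisfy a boundary condition. For the Stokes operator \cite{So} we have $D(A^\beta)\hookrightarrow C(\Ob)\cap H^1_0$ when $\beta>\frac12$ and, for some $\lambda>0$,
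\begin{equation}\label{stokes}
\|v\|_{H^2}\le C\|Av\|_2,\qquad \|A^\alpha e^{-tA}v\|_2\le Ct^{-\alpha}e^{-\lambda t}\|v\|_2 .
\end{equation}

We begin with the signal equation. Let $(n,u)\in X:=C(\Ob)\times D(A^\alpha)$. The drift is skew-symmetric, so the Lax--Milgram lemma gives a unique solution of
\begin{equation}\label{sig}
-\Delta c+u\cdot\nabla c+c=n\ \text{ in }\Omega,\qquad \partial_\nu c=0\ \text{ on }\partial\Omega,
\end{equation}
and $\|c\|_{H^1}\le\|n\|_2$. Applying \eqref{ell} with $p=2$ and then $p=3$ gives
\begin{equation}\label{w23}
\|c\|_{C^1(\Ob)}\le C\|c\|_{W^{2,3}}\le C(1+\|u\|_\infty)^2\|n\|_\infty .
\end{equation}
Let $G$ be Lipschitz and piecewise $C^1$ on the range of $c$. Since $G(c)\nabla c$ is a gradient, testing \eqref{sig} with $G(c)$ removes the drift:
\begin{equation}\label{test}
\int G'(c)|\nabla c|^2=\int(n-c)\,G(c).
\end{equation}

The next lemma keeps $c$ away from the possible singularity of $S$ at $c=0$. It is due to \cite{FWY} for $u=0$ and to \cite{AH2} in general. We prove it by the truncation method of De Giorgi and Stampacchia.

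\begin{lemma}\label{lower}
If $n\ge0$ and $\int n=m$, then $c\ge c_*:=k_\Omega m$, where $k_\Omega>0$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Here all constants depend only on $\Omega$. Taking $G=1$ and $G(s)=\min\{s,0\}$ in \eqref{test} gives $\int c=m$ and $c\ge0$. By considering $(n+\varepsilon,c+\varepsilon)$ and letting $\varepsilon\to0$, we may assume $\min c>0$.

The choice $G(s)=-s^{-1/3}$ gives $\|c^{1/3}\|_{H^1}^2\le C\int c^{2/3}\le Cm^{2/3}$. Hence $\|c\|_2\le Cm$, because $H^1\hookrightarrow L^6$. Put $a=m/(2|\Omega|)$. From $m\le\frac m2+|\{c\ge a\}|^{1/2}\|c\|_2$ we get $|\{c\ge a\}|\ge1/C$.

For $k\ge0$ let $v_k=(\ln\frac ac-k)_+$ and $I(k)=\int v_k$. Then $-I'(k)=|\{v_k>0\}|$ for a.e.\ $k$. Since $v_k$ vanishes on $\{c\ge a\}$, the Sobolev--Poincar\'e inequality gives $\|v_k\|_2\le C\|\nabla v_k\|_1$. Also, \eqref{test} with $G(c)=-v_k/c$ gives $\|\nabla v_k\|_2^2\le I(k)$. Using the Cauchy--Schwarz inequality twice, we find
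\[
I(k)\le C\,|\{v_k>0\}|\,\|\nabla v_k\|_2\le C\,|\{v_k>0\}|\,\sqrt{I(k)} .
\]
Thus $\sqrt{I(0)}\le C|\Omega|$, and $(\sqrt I)'\le-1/(2C)$ as long as $I>0$. So $I$ vanishes at $k_0=2C^2|\Omega|$, that is, $c\ge ae^{-k_0}$.
\end{proof}

Local existence is standard, and we include the argument for completeness. Put
\[
B=u+S(x,n,c)\nabla c,\qquad g=\mathcal P\bigl(n\nabla\Phi-(u\cdot\nabla)u\bigr),
\]
where $\mathcal P$ is the Helmholtz projection.

\begin{lemma}\label{local}
Problem \eqref{sys} has a unique maximal classical solution, defined on $[0,\Tm)$ and with the regularity stated in Theorem \ref{main} on that interval. It satisfies $n\ge0$, $\int n=m$, $c\ge c_*$ and
\begin{equation}\label{duh}
n(t)=e^{t\Delta}n_0-\int_0^te^{(t-s)\Delta}\nabla\cdot(nB)(s)\,ds,\qquad
u(t)=e^{-tA}u_0+\int_0^te^{-(t-s)A}g(s)\,ds.
\end{equation}
If $\Tm<\infty$, then $\|n(t)\|_\infty+\|A^\alpha u(t)\|_2$ is unbounded.
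\end{lemma}

\begin{proof}
Apply \eqref{w23} to the difference of two solutions of \eqref{sig}. This shows that $c\in C^1(\Ob)$ is a Lipschitz function of $(n,u)$, for the sup norms and on bounded sets. Replace $S$ for the moment by $S(x,n_+,\max\{c,c_*\})$. Then $(n,u)\mapsto(nB,g)$ is Lipschitz from bounded subsets of $X$ to $L^3\times L^2$. The singularities in \eqref{heat} and \eqref{stokes} are integrable. Hence the contraction principle gives a unique maximal solution of \eqref{duh} in $C([0,\Tm);X)$, together with the extension criterion.

The function $n$ is the weak solution of the linear no-flux problem $n_t=\nabla\cdot(\nabla n-nB)$, and $B$ is bounded locally in time. Testing with $1$ and with $n_-$ gives $\int n=m$ and $n\ge0$. By Lemma \ref{lower}, the modification of $S$ is inactive. Every classical solution satisfies \eqref{duh}, which proves uniqueness.

It remains to check regularity, locally in $t>0$; the exponent $\theta\in(0,1)$ may decrease at each step. Since $nB$ is bounded, $n\in C^{\theta,\theta/2}$ \cite{LSU}. The force $n\nabla\Phi$ is therefore H\"older continuous, and the regularity theory of the planar Navier--Stokes equations \cite{So,Sol} gives $u\in C^{2+\theta,1+\theta/2}$ and $\nabla P\in C^{\theta,\theta/2}$. By \eqref{w23} and the Lipschitz dependence above, $nB\in C^{\theta,\theta/2}$, so that $n\in C^{1+\theta,(1+\theta)/2}$ \cite{Li}. The same dependence and elliptic Schauder estimates now put $c$, $\nabla c$, and hence $nB$, in $C^{1+\theta,(1+\theta)/2}$. Finally, Schauder theory \cite[Chapter IV]{LSU} for $n_t-\Delta n=-\nabla\cdot(nB)$, $\partial_\nu n=nB\cdot\nu$ gives $n\in C^{2+\theta,1+\theta/2}$.
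\end{proof}

Our main tool is \eqref{lady}, localized by an arbitrary Lipschitz map $\xi$. The case where $\xi$ is a dilation is Struwe's \cite{St}.

\begin{lemma}\label{loc}
Let $d\in\{1,2\}$, let $\xi:\Ob\to\R^d$ be Lipschitz, and put $\Omega_j=\{x\in\Omega:|\xi(x)-j|<2\}$ for $j\in\mathbb Z^d$. Then every $f\in H^1(\Omega;\R^2)$ satisfies
\[
\|f\|_4^4\le C(\Omega)\Bigl(\sup_j\int_{\Omega_j}|f|^2\Bigr)\Bigl(\|f\|_{H^1}^2+\int|\nabla\xi|^2|f|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Apply \eqref{lady} to $\zeta_jf$, where $\zeta_j=\min\{1,(2-|\xi-j|)_+\}$. This gives
\[
\int\zeta_j^4|f|^4\le C\int_{\Omega_j}|f|^2\int_{\Omega_j}\bigl(|f|^2+|\nabla f|^2+|\nabla\xi|^2|f|^2\bigr).
\]
Now sum over $j$. At each point some $\zeta_j$ equals $1$, and each point lies in at most $16$ of the sets $\Omega_j$.
\end{proof}

\section{Global Existence and Boundedness: Proof of Theorem \ref{main}}\label{S3}

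Let $(n,c,u,P)$ be the solution from Lemma \ref{local}. The first two results concern one fixed time $t\in(0,\Tm)$, and their constants do not depend on $t$. We abbreviate $U=1+\|u\|_4^2$.

We first localize on level strips of $c$. This gives the estimate one would expect for a constant sensitivity.

\begin{lemma}\label{crit}
We have $\|c\|_{H^2}+\|\nabla c\|_4^2\le C(\|n\|_2+U)$.
\end{lemma}

\begin{proof}
For $k\in\R$ and $h>0$, take $G(s)=\min\{(s-k)_+,4h\}$ in \eqref{test}. Then
\[
\int_{\{k<c<k+4h\}}|\nabla c|^2\le\int nG(c)\le4hm .
\]
Lemma \ref{loc} with $f=\nabla c$ and $\xi=c/h$ therefore gives, with $C_0=C_0(\Omega)$,
\[
\|\nabla c\|_4^4\le C_0hm\bigl(\|c\|_{H^2}^2+h^{-2}\|\nabla c\|_4^4\bigr).
\]
Choosing $h=2C_0m$, we absorb the last term and obtain
\begin{equation}\label{GN}
\|\nabla c\|_4^2\le2C_0m\|c\|_{H^2}.
\end{equation}
By \eqref{ell} and \eqref{GN},
\[
\|c\|_{H^2}\le C\|n\|_2+C\|u\|_4\|\nabla c\|_4\le C\|n\|_2+C\|u\|_4\|c\|_{H^2}^{1/2}.
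\]
Young's inequality bounds $\|c\|_{H^2}$, and \eqref{GN} then bounds $\|\nabla c\|_4^2$.
\end{proof}

Next we localize on balls whose radius is adapted to $u$. This supplies the small constant in \eqref{key}.

\begin{proposition}\label{prop}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that $\|\chi(c)\nabla c\|_4^4\le\varepsilon\|n\|_2^2+C_\varepsilon U^2$.
\end{proposition}

\begin{proof}
Let $f=\nabla c/c$. From \eqref{test} with $G(s)=-1/s$ we get $\|f\|_2^2\le|\Omega|$. Since $|\nabla f|\le|D^2c|/c_*+|\nabla c|^2/c_*^2$, Lemma \ref{crit} gives $\|f\|_{H^1}\le C(\|n\|_2+U)$.

For a Lipschitz function $\psi$, test \eqref{sig} with $\psi^2/c$. Because $n\ge0$,
\[
\int\psi^2|f|^2\le\int\bigl(2\psi f\cdot\nabla\psi+\psi^2u\cdot f+\psi^2\bigr),
\]
and Young's inequality yields
\begin{equation}\label{hardy}
\int\psi^2|f|^2\le8\int|\nabla\psi|^2+2\int\psi^2(1+|u|^2).
\end{equation}
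Given $\delta\in(0,1)$ and $q\in\R^2$, put $R=\delta/U$ and
\[
\psi(x)=\min\Bigl\{1,\ \frac1{|\ln\delta|}\Bigl(\ln\frac R{|x-q|}\Bigr)_+\Bigr\}.
\]
Then $\psi=1$ on $B_{\delta R}(q)$ and $\psi=0$ outside $B_R(q)$. Moreover,
\[
\int|\nabla\psi|^2\le\frac{2\pi}{|\ln\delta|},\qquad
\int\psi^2(1+|u|^2)\le\pi R^2+\sqrt\pi R\|u\|_4^2\le\pi\delta\le\frac\pi{|\ln\delta|}.
\]
By \eqref{hardy}, the integral of $|f|^2$ over $\Omega\cap B_{\delta R}(q)$ is at most $18\pi/|\ln\delta|$, for every $q$. We apply Lemma \ref{loc} with $\xi(x)=2x/(\delta R)=2\delta^{-2}Ux$ and obtain
\begin{equation}\label{logc}
\|f\|_4^4\le\frac C{|\ln\delta|}\bigl(\|n\|_2^2+\delta^{-4}U^2\bigr).
\end{equation}

Finally, by \eqref{decay}, for each $\rho>0$ there is $L_\rho$ such that $\chi(s)\le\rho+L_\rho/s$ for all $s\ge c_*$. Lemma \ref{crit} and \eqref{logc} give
\[
\|\chi(c)\nabla c\|_4^4\le8\rho^4\|\nabla c\|_4^4+8L_\rho^4\|f\|_4^4
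\le C\Bigl(\rho^4+\frac{L_\rho^4}{|\ln\delta|}\Bigr)\bigl(\|n\|_2^2+\delta^{-4}U^2\bigr),
\]
with $C$ independent of $\rho$ and $\delta$. Choose first $\rho$ and then $\delta$ small.
\end{proof}

We now combine Proposition \ref{prop} with the three usual energy estimates for $n$, $u$ and $\nabla u$.

\begin{lemma}\label{lyap}
We have $\|n(t)\|_2+\|u(t)\|_{H^1}\le C$ for all $t\in[0,\Tm)$.
\end{lemma}

\begin{proof}
Put
\[
y=\|n\|_2^2,\qquad z=1+\|u\|_2^2,\qquad w=1+\|\nabla u\|_2^2 .
\]
These functions are continuous on $[0,\Tm)$ and $C^1$ on $(0,\Tm)$. The Cauchy--Schwarz, Poincar\'e and Ladyzhenskaya inequalities give, respectively,
\[
y\ge m^2/|\Omega|,\qquad z\le Cw,\qquad U^2\le Czw .
\]

\emph{Estimate for $y$.} Test the first equation of \eqref{sys} with $n$. By \eqref{lady} and Young's inequality,
\[
\tfrac12y'+\|\nabla n\|_2^2\le\|n\|_4\|\chi(c)\nabla c\|_4\|\nabla n\|_2
\le\tfrac12\|n\|_{H^1}^2+Cy\,\|\chi(c)\nabla c\|_4^4 .
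\]
Hence $y'+\|n\|_{H^1}^2\le Cy\,(1+\|\chi(c)\nabla c\|_4^4)$. From $\|n\|_2^3\le m\|n\|_4^2$ and \eqref{lady} we get Nash's inequality $\|n\|_{H^1}^2\ge2\kappa y^2$, with $\kappa=\kappa(\Omega,m)>0$. Divide by $y$ and use Proposition \ref{prop} with a small fixed $\varepsilon$:
\begin{equation}\label{a}
(\ln y)'+\kappa y\le C_1zw .
\end{equation}

\emph{Estimate for $z$.} Test the fluid equation with $u$. Since $\|n\|_{6/5}\le m^{2/3}y^{1/6}$,
\[
\tfrac12z'+\|\nabla u\|_2^2\le C\|n\|_{6/5}\|u\|_6\le Cy^{1/6}\|\nabla u\|_2 .
\]
As $y$ is bounded below, this implies $z'+w\le Cy^{1/3}$. Multiply by $2z$, and use $z\le C\sqrt{zw}$ and Young's inequality on the right:
\begin{equation}\label{b}
(z^2)'+zw\le C_2y^{2/3}.
\end{equation}

\emph{Estimate for $w$.} Test the fluid equation with $Au$. By \eqref{lady} and \eqref{stokes},
\[
w'+\|Au\|_2^2\le\|g\|_2^2\le C\|u\|_4^2\|\nabla u\|_4^2+Cy\le Cz^{1/2}w\|Au\|_2+Cy .
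\]
Thus $w'\le Czw^2+Cy$, and since $w\ge1$,
\begin{equation}\label{c}
(\ln w)'\le C_3(zw+y).
\end{equation}

Now let $\mathcal F=\ln y+\eta\ln w+Kz^2$, where $\eta=\kappa/(2C_3)$ and $K=C_1+\frac\kappa2+1$. Adding \eqref{a}--\eqref{c} with these weights gives
\[
\mathcal F'+\tfrac\kappa2y+zw\le KC_2y^{2/3}\le\tfrac\kappa4y+C .
\]
Since $\mathcal F\le C(y+zw)$, we conclude that $\mathcal F'+\mathcal F/C\le C$. So $\mathcal F$ is bounded above. Each of its three terms is bounded below, and therefore $y$, $z$ and $w$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{lyap} and \ref{crit} give $\|B\|_4\le C$ on $(0,\Tm)$, because $\chi$ is bounded on $[c_*,\infty)$. For $T<\Tm$ let
\[
M=\max_{[0,T]}\|n\|_\infty,\qquad N=\max_{[0,T]}\|A^\alpha u\|_2,
\]
and fix $\beta=\frac14+\frac\alpha2\in(\frac12,\alpha)$. On $[0,T]$ we have $\|u\|_\infty\le C\|A^\beta u\|_2\le CN^{\beta/\alpha}$, by interpolation with the bound on $\|u\|_2$. Hence
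\[
\|nB\|_3\le\|n\|_{12}\|B\|_4\le CM^{11/12},\qquad
\|g\|_2\le C\|n\|_2+\|u\|_\infty\|\nabla u\|_2\le C+CN^{\beta/\alpha}.
\]
The kernels in \eqref{heat} and \eqref{stokes} are integrable over $(0,\infty)$, so \eqref{duh} yields
\[
M\le\|n_0\|_\infty+CM^{11/12},\qquad N\le\|A^\alpha u_0\|_2+C+CN^{\beta/\alpha}.
\]
Both exponents are less than $1$. Thus $M+N\le C$ independently of $T$, and $\Tm=\infty$ by Lemma \ref{local}. The bound for $\|u\|_\infty$ follows, and \eqref{w23} gives the bound for $\|c\|_{W^{1,\infty}}$. This proves (i).

For (ii), take $u_0=0$, $\Phi=0$ and $\alpha=\frac34$ in (i). The energy identity for the fluid forces $u\equiv0$. Conversely, every solution of the fluid-free system solves \eqref{sys} with these data and $u=0$, $P=0$, so it is unique.
\end{proof}

\section{Large-Time Behavior: Proof of Theorem \ref{stab}}\label{S4}

\begin{proof}[Proof of Theorem \ref{stab}]
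As in \cite{AH1}, we start from the energy
\[
E=\|c-\bar n\|_2^2+\|\nabla c\|_2^2=\int(n-\bar n)(1-\Delta)^{-1}(n-\bar n).
\]
Put $D=\|\nabla c\|_2^2+\|\Delta c\|_2^2$. Expansion in Neumann eigenfunctions gives $\|\Delta c\|_2^2\ge\mu_1\|\nabla c\|_2^2$ and $D\ge\mu_1E$. Testing the first equation of \eqref{sys} with $c-\bar n$, we obtain
\begin{equation}\label{en}
\tfrac12E'+D=Q:=\int n\,\nabla c\cdot S\nabla c .
\end{equation}
In case (i), $Q\le0$. In case (ii), substituting $n=c-\Delta c$ gives
\[
Q=s_0\int c^{1-\gamma}|\nabla c|^2+s_0J,\qquad J=-\int c^{-\gamma}|\nabla c|^2\Delta c .
\]
Integrate $J$ by parts and add the result to the definition of $J$:
\[
2J=\int c^{-\gamma}D^2c:\bigl(2\nabla c\otimes\nabla c-|\nabla c|^2\mathbb I\bigr)-\gamma\int c^{-\gamma-1}|\nabla c|^4 .
\]
The matrix in parentheses has Frobenius norm $\sqrt2|\nabla c|^2$. Young's inequality therefore gives $J\le\frac1{4\gamma}\int c^{1-\gamma}|D^2c|^2$. In a convex domain, $\|D^2c\|_2\le\|\Delta c\|_2$ \cite[Section 3.1]{Gr}. Using also $\frac1{4\gamma}<1$ and $\|\Delta c\|_2^2\ge\mu_1\|\nabla c\|_2^2$, we arrive at
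\[
Q\le s_0\,\underline c^{\,1-\gamma}\Bigl(\|\nabla c\|_2^2+\frac1{4\gamma}\|\Delta c\|_2^2\Bigr)\le\frac{s_0}{s_\star}D .
\]

In both cases \eqref{en} shows that $E$ decays exponentially. By Theorem \ref{main}, $\|nS\nabla c\|_3\le C\|\nabla c\|_2^{2/3}$, so this quantity decays exponentially as well. By \eqref{duh} and \eqref{heat}, so does $\|n-\bar n\|_\infty$. Finally, \eqref{w23} gives $\|c-\bar n\|_{W^{1,\infty}}\le C\|n-\bar n\|_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH1} J. Ahn and S. Hwang, \emph{Keller--Segel--Navier--Stokes systems involving general sensitivities with signal-dependent power-law decay}, arXiv:2603.07870 (2026).

\bibitem{AH2} J. Ahn and S. Hwang, \emph{Boundedness in 2D Keller--Segel--Navier--Stokes systems with tensor-valued sensitivity}, arXiv:2612.06702 (2026).

\bibitem{AKL} J. Ahn, K. Kang and J. Lee, \emph{Regular solutions of chemotaxis-consumption systems involving tensor-valued sensitivities and Robin type boundary conditions}, Math. Models Methods Appl. Sci. \textbf{33} (2023); arXiv:2206.01144.

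\bibitem{BLM} T. Black, J. Lankeit and M. Mizukami, \emph{Singular sensitivity in a Keller--Segel-fluid system}, J. Evol. Equ. \textbf{18} (2018), 561--581.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem{FS} K. Fujie and T. Senba, \emph{Global existence and boundedness in a parabolic-elliptic Keller--Segel system with general sensitivity}, Discrete Contin. Dyn. Syst. Ser. B \textbf{21} (2016), 81--102.

\bibitem{FWY} K. Fujie, M. Winkler and T. Yokota, \emph{Boundedness of solutions to parabolic-elliptic Keller--Segel systems with signal-dependent sensitivity}, Math. Methods Appl. Sci. \textbf{38} (2015), 1212--1224.

\bibitem{Gr} P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, 1985.

\bibitem{JL} W. J\"ager and S. Luckhaus, \emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. \textbf{329} (1992), 819--824.

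\bibitem{KS} E. F. Keller and L. A. Segel, \emph{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. \textbf{26} (1970), 399--415.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{Li} G. M. Lieberman, \emph{H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions}, Ann. Mat. Pura Appl. \textbf{148} (1987), 77--99.

\bibitem{So} H. Sohr, \emph{The Navier--Stokes equations: an elementary functional analytic approach}, Birkh\"auser, 2001.

\bibitem{Sol} V. A. Solonnikov, \emph{Schauder estimates for the evolutionary generalized Stokes problem}, Amer. Math. Soc. Transl. Ser. 2 \textbf{220} (2007), 165--200.

\bibitem{St} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. \textbf{60} (1985), 558--581.

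\bibitem{Sz} P. Strzelecki, \emph{Gagliardo--Nirenberg inequalities with a BMO term}, Bull. London Math. Soc. \textbf{38} (2006), 294--300.

\bibitem{WWX} Y. Wang, M. Winkler and Z. Xiang, \emph{Global classical solutions in a two-dimensional chemotaxis-Navier--Stokes system with subcritical sensitivity}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), 421--466.

\bibitem{W10} M. Winkler, \emph{Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model}, J. Differential Equations \textbf{248} (2010), 2889--2905.

\bibitem{W20} M. Winkler, \emph{Small-mass solutions in the two-dimensional Keller--Segel system coupled to the Navier--Stokes equations}, SIAM J. Math. Anal. \textbf{52} (2020), 2041--2080.

\end{thebibliography}

\end{document}
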